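# The set theory of classical realizability is ZF + SVC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, up to isomorphism, the models of ZF produced by Krivine's classical realizability are exactly the symmetric extensions of models of ZFC. It follows that a sentence has a program that provably realizes it in every realizability algebra if and only if it follows from ZF and Blass's axiom of small violations of choice (SVC). In particular, countable choice fails in some realizability models. We also prove that one fixed sequential program realizes the full axiom of choice over every realizability algebra, once a single memory register is added.

## 1. Introduction

Which axioms of set theory have computational content in classical logic? Krivine's classical realizability gives programs for all of ZF [K2]. Dependent choice is obtained by bar recursion [BBC], by a `quote` instruction [K2], or by memoizing a lazily evaluated stream [He, My]. Miquey [My] asks whether memoization extends to full choice. The obstacle he identifies is that a table cannot be searched when equality of its keys is undecidable.

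Realizability also produces models of ZF in which choice fails. Karagila [Ka] asks whether it is a new tool for independence proofs or corresponds to the method of symmetric extensions. Streicher [St] records as open whether all realizability models satisfy countable choice.

### Previous results

- Every forcing extension can be presented by realizability; see [Ma].
- Every realizability model has an inner model $M$ that is an elementary extension of the ground model (Krivine [K3]).
- Karagila [Ka] reproduced two of Krivine's independence results by symmetric extensions. He reports that a result of Krivine covers a third model.
- Fontanella and Geoffroy [FG] realized $\mathrm{DC}_\kappa$ and proved cardinal preservation results.
- Krivine [K4] realized full choice by forcing over a special class of algebras. These have an instruction for parallelism, and their characteristic Boolean algebra has four elements.

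### New results

The axiom SVC [Bl] says that there is a set $S$, called a *seed*, such that every set is the image of a subset of $S\times\eta$ for some ordinal $\eta$.

Throughout, $V$ is a countable model of ZFC, not necessarily well-founded, and all other models are countable too. The words "finite" and "well-founded" are meant in the sense of the model under discussion. A realizability model $N$ has an extensional part $N_\in\models\mathrm{ZF}$. We write $a\mapsto a^\circ$ for Krivine's elementary embedding of $V$ into $M\subseteq N_\in$.

**Theorem 1.** Let $N$ be a realizability model of any realizability algebra in $V$. Let $\kappa$ be the maximum of $\aleph_0$ and the number of stacks, and let $\theta=(\kappa^+)^\circ$. Then $N_\in$ satisfies SVC, with its own $V_\theta$ as a seed, and $N_\in$ is a symmetric extension of $M$.

**Theorem 2.** For every symmetric system in $V$ and every condition $p_0$, there is a coherent realizability algebra in $V$ with the following properties.

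1. For each generic $G\ni p_0$, the symmetric extension $\mathrm{HS}^G$ is isomorphic to $N_\in$ for some realizability model $N$ of this algebra.
2. For each set-theoretic formula $\varphi$ and $\vec a\in V$, the statement $\varphi(\vec a^{\,\circ})$ is realized if and only if $p_0$ forces that $\varphi(\vec a)$ holds in the symmetric extension.

A *pure term* is a closed term of the $\lambda$-calculus with call/cc, written with combinators.

**Theorem 3 (Completeness).** Let $\varphi$ be a sentence of set theory.

1. A model of ZF is isomorphic to the extensional part of a realizability model, over some ground model, if and only if it satisfies SVC.
2. $\mathrm{ZF}+\mathrm{SVC}\vdash\varphi$ if and only if, for some pure term $t$, ZFC proves that $t$ realizes $\varphi$ in every algebra.
3. One can compute from $\varphi$ a pure term $t_\varphi$ such that ZFC proves the following equivalent: (i) every symmetric system forces $\varphi$; (ii) $\varphi$ is realized in every algebra; (iii) $t_\varphi$ realizes $\varphi$ in every algebra.
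4. $\varphi$ is realized in some coherent algebra if and only if some condition of some symmetric system forces $\varphi$.

**Theorem 4.** Every realizability algebra $\mathcal A$ has an extension $\mathcal A^*$ by one register, defined in Section 7, in which the axiom of choice is realized. The instructions of $\mathcal A^*$ and the realizer are given by pure terms independent of $\mathcal A$. If $\mathcal A$ is coherent, so is $\mathcal A^*$.

Theorems 1 and 2 answer Karagila's question. Theorem 2 answers Streicher's question negatively. Theorem 4 removes the parallelism, and every other restriction on the initial algebra, from [K4].

## 2. Preliminaries

### 2.1. Realizability

We use the definitions of [K2, K4]. A *realizability algebra* has a set $\Lambda$ of terms and a set $\Pi$ of stacks. Its operations are application $tu$, push $t\cdot\pi$, continuation $\mathsf k_\pi$, and formation of processes $t\star\pi$. It has six distinguished terms, governed by these rules:

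$$
\begin{array}{ll}
tu\star\pi\succ t\star u\cdot\pi & \mathsf I\star t\cdot\pi\succ t\star\pi\\
\mathsf K\star t\cdot u\cdot\pi\succ t\star\pi & \mathsf W\star t\cdot u\cdot\pi\succ t\star u\cdot u\cdot\pi\\
\mathsf C\star t\cdot u\cdot v\cdot\pi\succ t\star v\cdot u\cdot\pi\qquad & \mathsf B\star t\cdot u\cdot v\cdot\pi\succ t\star (uv)\cdot\pi\\
\mathsf{cc}\star t\cdot\pi\succ t\star\mathsf k_\pi\cdot\pi & \mathsf k_\pi\star t\cdot\varpi\succ t\star\pi.
\end{array}
$$

There is a *pole* $\bot\!\!\!\bot$, a set of processes closed backwards under $\succ$. There is also a set $\mathrm{PL}$ of *proof-like* terms, containing the six combinators and closed under application. The algebra is *coherent* if each $t\in\mathrm{PL}$ has a stack $\pi$ with $t\star\pi\notin\bot\!\!\!\bot$. We use Krivine's translation of $\lambda$-abstraction into combinators.

Formulas are built with $\bot,\to,\forall$ from the relations $\not\varepsilon,\notin,\subset,\neq$. Every definable class function of $V$ has a function symbol. A formula $F$ with parameters in $V$ has a *falsity value* $\|F\|\subseteq\Pi$. We write $t\Vdash F$ if $t\star\pi\in\bot\!\!\!\bot$ for all $\pi\in\|F\|$. The clauses are

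$$
\begin{gathered}
\|\bot\|=\Pi,\qquad \|F\to F'\|=\{t\cdot\pi:t\Vdash F,\ \pi\in\|F'\|\},\qquad \|\forall xF\|=\textstyle\bigcup_a\|F(a)\|,\\
\|a\not\varepsilon b\|=\{\pi:(a,\pi)\in b\},\qquad
\|a\subset b\|=\{t\cdot\pi:\exists c\ (c,\pi)\in a,\ t\Vdash c\notin b\},\\
\|a\notin b\|=\{t\cdot u\cdot\pi:\exists c\ (c,\pi)\in b,\ t\Vdash c\subset a,\ u\Vdash a\subset c\}.
\end{gathered}
$$

Finally, $\|a\ne b\|$ is $\Pi$ if $a=b$ and is empty otherwise. A sentence is *realized* if a proof-like term realizes it. A *realizability model* is a model of all realized sentences, with $=$ interpreted as identity.

Write $x\simeq y$ for $x\subset y\wedge y\subset x$. The theory $\mathrm{ZF}_\varepsilon$ contains the axioms

$$x\in y\leftrightarrow\exists z\,\varepsilon\,y\ (x\simeq z),\qquad x\subset y\leftrightarrow\forall z\,\varepsilon\,x\ (z\in y).\tag{1}$$

It also contains induction, comprehension, pairing, union, power set, collection and an infinity scheme for $\varepsilon$, but no extensionality for $\varepsilon$. The schemes cover all formulas. Krivine [K2] proves that these axioms, the equality axioms and classical deduction are realized by pure terms that do not depend on the algebra.

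For $N\models\mathrm{ZF}_\varepsilon$, let $N_\in=(N/{\simeq},\in)$, and write $|x|$ for the class of $x$. An *$\varepsilon$-set* is the collection of $\varepsilon$-elements of a member of $N$. We use the following standard consequences of the schemes; see [K2, K3].

- $N_\in\models\mathrm{ZF}$. The image of an $\varepsilon$-set under an $N$-definable map into $N_\in$ is a set of $N_\in$. Thus separation and replacement hold for $N$-definable classes.
- If a definable class has no minimal element for a definable relation, each of its members lies in an $\varepsilon$-subset with no minimal element.
- Maps into $N_\in$ can be defined by recursion along any definable well-founded relation whose predecessor classes are $\varepsilon$-sets.

### 2.2. Uniformly realized sentences

Consider the language whose function symbols are definable from the algebra alone. Let $\mathsf R$ be the set of sentences $F$ for which there is a pure term $t$ such that ZFC proves "$t\Vdash F$ in every algebra".

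The theory $\mathsf R$ contains $\mathrm{ZF}_\varepsilon$ and is closed under deduction. So a sentence true in every countable model of $\mathsf R$ belongs to $\mathsf R$, and its realizer can be found effectively.

For a set-theoretic formula $\psi$, let $\langle\psi\rangle$ be the function symbol for its characteristic function. Write $[\psi]$ for the formula $\langle\psi\rangle=1$. Put

$$\gimel y=y\times\Pi,\qquad \mathrm{Tr}(s)\ :\equiv\ \emptyset\not\varepsilon(\{\emptyset\}\times s).$$

Then $\|\mathrm{Tr}(s)\|=s$ for $s\subseteq\Pi$. Operations such as $\mathrm{trcl}(x)$, $(x,y)$ or $\|F(x)\|$, applied to members of $N$, always denote the corresponding function symbols.

**Lemma 2.1.** The following belong to $\mathsf R$.

- **(H)** $[\psi_1]\wedge\dots\wedge[\psi_n]\to\exists\vec y\,[\chi]$, whenever ZFC proves $\psi_1\wedge\dots\wedge\psi_n\to\exists\vec y\,\chi$ for all algebras. Also $0\neq1$ and $[s=t]\leftrightarrow s=t$.
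- **(B)** $x\,\varepsilon\,\gimel y\leftrightarrow[x\in y]$, and $x\,\varepsilon\,y\to[x\in\mathrm{trcl}(y)]$.
- **(I)** Induction along the relation $[y\in x]$.
- **(U)** $F\leftrightarrow\mathrm{Tr}(\|F\|)$, and $(\forall z\,\varepsilon\,\gimel u\ F(z))\leftrightarrow\mathrm{Tr}\big(\bigcup_{z\in u}\|F(z)\|\big)$. Here $F$ may have further free variables.

*Proof.* These are Krivine's basic tools; we recall the realizers.

For (H), let $\mathsf J=\lambda eu.\,\mathsf{cc}(\lambda k.\,e(ku))$. Suppose $e\Vdash a=b$, and suppose $u\Vdash F$ in case $a$ and $b$ are equal. Then $\mathsf Jeu\Vdash F$. Hence $\lambda e_1\dots e_n.\,\mathsf Je_1(\cdots(\mathsf Je_n(\lambda z.\,z\mathsf I)))$ realizes the implication.

The rest of (H), all of (B) and the first part of (U) follow from equalities or inclusions of falsity values.

For (I), take a pure term $\mathsf Y$ with $\mathsf Y\star t\cdot\pi\succ t\star\mathsf Yt\cdot\pi$. Suppose
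$$t\Vdash\forall x\big(\forall y(F(y)\to\langle y\in x\rangle\ne1)\to\neg F(x)\big).$$
Then $\mathsf Yt\Vdash\neg F(a)$ for every $a$, by $\in$-induction.

For the second part of (U), we have $\|\forall z(\neg F(z)\to z\not\varepsilon\gimel u)\|=\bigcup_{z\in u}\|\neg\neg F(z)\|$. So $\mathsf{cc}$ and $\lambda xk.\,kx$ realize the two directions. ∎

By (H), $\gimel2$ is a Boolean algebra in any $N\models\mathsf R$, and $\langle\cdot\rangle$ makes $N$ a Boolean-valued model of ZFC. Existential values are attained: $\langle\exists y\,\psi\rangle=\langle\psi(y)\rangle$ for some $y$.

We say that $\psi$ holds *on* $a$ if $a\le\langle\psi\rangle$. Definition by cases allows *mixing*: given $x$, $y$ and $a$, some element equals $x$ on $a$ and $y$ on $\neg a$.

### 2.3. Symmetric extensions

A symmetric system $(\mathbb P,\mathcal G,\mathcal F)$ consists of a forcing, a group of its automorphisms, and a normal filter of subgroups. The values of the hereditarily symmetric names form the symmetric extension $\mathrm{HS}^G$ [Je]. It satisfies the forcing theorem, and it satisfies ZF with a predicate for $V$.

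We cite three results. Inner models need not be definable, provided that separation and replacement hold with a predicate for them.

**Fact A** (Bukovský [Bu]; see [FFS, §2]). Let $M$ be an inner model of $M'$, both satisfying ZFC, and let $\delta$ be an infinite cardinal of $M$. Suppose that for every function $f\in M'$ from an ordinal to the ordinals, there is $K\in M$ with $f(\alpha)\in K(\alpha)$ and $\mathrm{card}^M K(\alpha)\le\delta$ for all $\alpha$. Then $M'$ is a set-generic extension of $M$.

**Fact B** (Grigorieff [Gr]; Usuba [Us, §4]). Let $M$ be an inner model of $W\models\mathrm{ZF}$. If some poset of $W$ forces that the universe is a set-generic extension of $M$, then $W$ is a symmetric extension of $M$.

**Fact C** (Usuba [Us, §5]). Every model of ZF + SVC is a symmetric extension of an inner model of ZFC.

## 3. The inner model

In Sections 3 and 4, fix any $N\models\mathsf R$ and put $W=N_\in$. Let $\kappa$ be the constant $\max(\aleph_0,\mathrm{card}\,\Pi)$.

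The next two lemmas are essentially due to Krivine [K3]. We prove them because we need them for all models of $\mathsf R$, without global choice.

**Lemma 3.1.** Let $F(y,z)$ be a formula with parameters in $N$, and let $X,Y\in N$. There is $k\in N$ such that
$$[\,k\text{ is a function on }X\text{ whose values are subsets of }Y\text{ of size}\le\kappa\,]$$
and, for every $y\,\varepsilon\,\gimel X$,
$$\exists z\,\varepsilon\,\gimel Y\ F(y,z)\ \to\ \exists z\,\varepsilon\,\gimel k(y)\ F(y,z).$$

*Proof.* ZFC proves that for all $X$, $Y$ and all parameters there is such a function $k$ with
$$\bigcup_{z\in k(y)}\|\neg F(y,z)\|=\bigcup_{z\in Y}\|\neg F(y,z)\|\qquad(y\in X).$$
Indeed, choose one $z$ for each stack on the right. Transfer this statement by (H), and apply (U) to both sides. ∎

**Lemma 3.2.** There is a definable ultrafilter $D$ on $\gimel2$ such that the relation $\langle x\in y\rangle\in D$ is well-founded in $N$.

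*Proof.* Let $O$ be the class of $x$ with $[x\text{ is an ordinal}]$. For $x,y\in O$, write $x<_ay$ if $x<y$ on $a$. Call $x$ *$a$-bad* if it lies in an $\varepsilon$-subset of $O$ with no $<_a$-minimal element. We have:

1. Every $x\in O$ is $0$-bad. By (I), none is $1$-bad. If $b\le a$, then $a$-bad implies $b$-bad.
2. An $a$-bad element has an $a$-bad $<_a$-predecessor. If $x$ is $a$-bad and $x\le y$ on $a$, then $y$ is $a$-bad.
3. An element that is both $a$-bad and $b$-bad is $(a\vee b)$-bad.

For item 3, we may assume that $a$ and $b$ are disjoint. Mixing an $a$-bad predecessor with a $b$-bad predecessor gives a $<_{a\vee b}$-predecessor that is again both $a$-bad and $b$-bad.

Let $D$ consist of those $a$ for which no element is $a$-bad. By items 1–3, applied to the maximum of two witnesses, the complement of $D$ is a proper ideal. To see that $D$ is an ultrafilter, it remains to rule out that both $a$ and $b=\neg a$ lie in $D$.

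Suppose they do. On the elements of $O$ that are $0$ on $\neg a$, the relation $<_a$ is well-founded and set-like. Let $\rho_a(x)$ be the rank in this relation of the element equal to $x$ on $a$ and to $0$ on $\neg a$. This is an ordinal of $W$. Define $\rho_b$ likewise. Both ranges are initial segments of the ordinals, so by symmetry assume $\mathrm{ran}\,\rho_a\subseteq\mathrm{ran}\,\rho_b$.

By collection and (B), choose $X$ with $0\,\varepsilon\,\gimel X$ and the following property: for each $x\,\varepsilon\,\gimel\kappa^+$, some $y\,\varepsilon\,\gimel X$ is $0$ on $a$ and satisfies $\rho_b(y)=\rho_a(x)$. Apply Lemma 3.1 to the formula $\rho_b(y)=\rho_a(z)$, with $Y=\kappa^+$. Put $\gamma=\sup k(0)+1$, so that $[\gamma<\kappa^+]$.

Take $y$ as above for $x=\gamma$. There is $z\,\varepsilon\,\gimel k(y)$ with $\rho_a(z)=\rho_b(y)=\rho_a(\gamma)$. But $y=0$ on $a$, so $z\in k(0)$ on $a$. Hence $z<_a\gamma$, a contradiction. So $D$ is an ultrafilter.

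We turn to well-foundedness. By collection and item 2, there is $\lambda\in O$ that is $c$-bad for every $c\notin D$. Suppose the lemma fails. Passing to ranks, we get a nonempty class $Z\subseteq O$ with no minimal element for $\langle y<x\rangle\in D$. Let
$$Z'=\{z\in O:\text{ for some }x\in Z\text{ and }a\in D,\ \ z=\lambda+x\text{ on }a\text{ and }z\text{ is }\neg a\text{-bad}\}.$$
This class is nonempty, as we may take $a=1$.

Given $z,x,a$ as in this definition, choose $y\in Z$ and $b\le a$ in $D$ with $y<x$ on $b$. Since $a\wedge\neg b\notin D$ and $\lambda\le z$ on $a$, the element $z$ is $(a\wedge\neg b)$-bad. By item 3, it is $\neg b$-bad. Choose a $\neg b$-bad $z_1<_{\neg b}z$. Let $z'$ equal $\lambda+y$ on $b$ and $z_1$ on $\neg b$. Then $z'\in Z'$ and $z'<_1z$. So $Z'$ has no $<_1$-minimal element, contradicting (I). ∎

By Łoś's theorem, the quotient $N/D$ satisfies ZFC. It is set-like: by mixing with $\emptyset$, every element of $x/D$ has a representative in $\gimel(x\cup\{\emptyset\})$. It therefore collapses onto a transitive class $M\subseteq W$. Write $x^\circ$ for the collapse of $x/D$. Then
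$$M\models\psi(\vec x^{\,\circ})\iff\langle\psi(\vec x)\rangle\in D.$$

By (B) and $\varepsilon$-induction, $\mathrm{rank}\,|x|\le\mathrm{rank}\,x^\circ$. So $M$ contains all ordinals of $W$. If $N$ is a realizability model over $V$, then $a\mapsto a^\circ$ is an elementary embedding of $V$ into $M$.

Each $x\in N$ now has two images, $|x|\in W$ and $x^\circ\in M$. If $[X\ne\emptyset]$, mixing shows that each element of $X^\circ$ is $y^\circ$ for some $y\,\varepsilon\,\gimel X$. Taking $K=k^\circ$ in Lemma 3.1 gives the following.

**Lemma 3.3 (Covering).** For $F,X,Y$ as in Lemma 3.1, there is a function $K\in M$ on $X^\circ$ whose values are subsets of $Y^\circ$ of $M$-cardinality at most $\kappa^\circ$, with this property. If $y\,\varepsilon\,\gimel X$ and $F(y,z)$ holds for some $z\,\varepsilon\,\gimel Y$, then it holds for some $z\,\varepsilon\,\gimel Y$ with $z^\circ\in K(y^\circ)$. ∎

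## 4. Proof of Theorem 1

From now on, $V_\theta$ is computed in $W$, with $\theta=(\kappa^+)^\circ$.

### 4.1. $V_\theta$ is a seed

We cover an arbitrary set by a well-ordered family of extensional sets, each of which meets few ranks. The Mostowski collapse then embeds each of them canonically into $V_\theta$.

Fix $|a|\in W$ and let $X=\mathrm{trcl}(\{a\})$. By (B), $\gimel X$ is $\varepsilon$-transitive and contains every $\varepsilon$-element of $a$. Two applications of Lemma 3.3 give functions $K_1,K_2\in M$, with values of $M$-cardinality at most $\kappa^\circ$, as follows.

**(a)** The values of $K_1$ are subsets of $X^\circ$. If $y,z\,\varepsilon\,\gimel X$ and $|y|\not\subseteq|z|$, then some $w\,\varepsilon\,\gimel X$ satisfies $|w|\in|y|\setminus|z|$ and $w^\circ\in K_1(y^\circ,z^\circ)$.

Here we use the domain $X\times X$. A witness exists in $\gimel X$ by $\varepsilon$-transitivity.

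**(b)** The values of $K_2$ are sets of ordinals. If $y\,\varepsilon\,\gimel X$, then $\mathrm{rank}\,|y|\in K_2(y^\circ)$.

Here we use the formula $\mathrm{rank}\,|y|=z^\circ$ and $Y=\mathrm{rank}(X)$. A witness exists because $\mathrm{rank}\,|y|\le\mathrm{rank}\,y^\circ<Y^\circ$.

For $m\in X^\circ$, let $H_m$ be the least set containing $m$ such that $K_1(h,h')\subseteq H_m$ for all $h,h'\in H_m$. This is computed in $M$, where it has size at most $\kappa^\circ$. Put
$$A_m=\{\,|y|:y\,\varepsilon\,\gimel X,\ y^\circ\in H_m\,\}.$$
The family $(A_m)_{m\in X^\circ}$ is definable in $N$, so it belongs to $W$. Its union includes $|a|$.

By (a), each $(A_m,\in)$ is extensional. Its Mostowski collapse $c_m$ is therefore injective.

By (b), the ranks of all members of $A_m$ lie in $S_m=\bigcup_{h\in H_m}K_2(h)$. This set belongs to $M$ and has size at most $\kappa^\circ$ there. Hence its order type is less than $\theta$. By induction on $v\in A_m$,
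$$\mathrm{rank}\,c_m(v)\le\mathrm{otp}(S_m\cap\mathrm{rank}\,v)<\theta.$$

Thus $(s,m)\mapsto c_m^{-1}(s)$ is a partial map in $W$ on $V_\theta\times X^\circ$ whose range includes $|a|$. Since $M\models\mathrm{ZFC}$, the set $X^\circ$ is well-orderable. This proves that $V_\theta$ is a seed.

### 4.2. $W$ is a symmetric extension of $M$

In $W$, let $Q$ be the poset of finite sequences from $V_\theta$, ordered by extension. Let $g\subseteq Q$ be $W$-generic. In $W[g]$ the seed is countable, so every set of $W$ is well-orderable. Every set of $W[g]$ is the image of a subset of a set of names in $W$. Hence $W[g]\models\mathrm{ZFC}$.

Fix $X\in N$ such that every condition of $Q$ is $|c|$ for some $c\,\varepsilon\,\gimel X$. Let $f=\dot f^g$ map $\lambda^\circ$ to $\mu^\circ$, where $[\lambda,\mu\text{ are nonzero ordinals}]$. Apply Lemma 3.3, with domain $X\times\lambda$ and range $\mu$, to the formula
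$$F((c,\xi),\zeta):\quad |c|\in Q\text{ and }|c|\text{ forces over }W\text{ that }\dot f(\xi^\circ)=\zeta^\circ.$$
A condition forces at most one value. So the resulting $K\in M$ satisfies
$$f(\alpha)\in\bigcup_{m\in X^\circ}K(m,\alpha)\qquad(\alpha<\lambda^\circ).$$

These sets have $M$-cardinality at most $\kappa^\circ\cdot\mathrm{card}^M X^\circ$, a bound independent of $f$. By Fact A, $W[g]$ is a set-generic extension of $M$. This holds for every $g$, so Fact B shows that $W$ is a symmetric extension of $M$. ∎

The proof used only $N\models\mathsf R$. In particular, **SVC belongs to $\mathsf R$**.

## 5. Proof of Theorem 2

We build the realizability model inside the symmetric extension. Its elements have one coordinate in $V$ and a family of coordinates in an ultrapower of $V$, indexed by a seed. This is suggested by the two-coordinate decomposition in [K4]. Taking terms to be sets of stacks is related to graph models and to Miquel's representation of triposes [Ml2].

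Fix $(\mathbb P,\mathcal G,\mathcal F)$ and $p_0$. Below, $G$ is any generic containing $p_0$, and $W=\mathrm{HS}^G$.

### 5.1. An invariant seed

Let $\mathrm{HS}_\beta$ be the set of hereditarily symmetric names of name-rank below $\beta$. The sets $W^\beta=\{\dot y^G:\dot y\in\mathrm{HS}_\beta\}$ are transitive and exhaust $W$.

Call a name in HS *invariant* if all of $\mathcal G$ fixes it. Check names are invariant. A set defined in $W$ by a fixed formula from values of invariant names again has an invariant name. To obtain one, take all pairs $(\dot y,p)$, with $\dot y$ in a sufficiently large $\mathrm{HS}_\beta$, such that $p$ forces $\dot y$ to belong to that set.

The next lemma is a form of Blass's proof [Bl] that symmetric extensions satisfy SVC.

**Lemma 5.1.** There is a nonempty $X\in W$ with an invariant name such that, for all large $\beta$, some partial surjection $q_\beta:X\times\mathrm{HS}_\beta\to W^\beta$ has an invariant name.

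*Proof.* For $H\in\mathcal F$ and $\sigma\in\mathcal G$, let $e^\beta_{H,\sigma}$ be the function $\dot y\mapsto(\sigma\dot y)^G$, defined on the names in $\mathrm{HS}_\beta$ fixed by $H$. Its canonical name is fixed by $\sigma H\sigma^{-1}$. An automorphism $\tau\in\mathcal G$ sends this name to the one for $e^\beta_{H,\tau\sigma}$. So
$$X_\beta=\{(H,e^\beta_{H,\sigma}):H\in\mathcal F,\ \sigma\in\mathcal G\}$$
has an invariant name. Evaluation is a partial surjection from $X_\beta\times\mathrm{HS}_\beta$ onto $W^\beta$.

For fixed $H,\sigma,\sigma'$, the set of conditions forcing $e^\beta_{H,\sigma}=e^\beta_{H,\sigma'}$ decreases as $\beta$ grows. Choose $\beta_0$ from which all these sets are constant. For $\beta\ge\beta_0$, restriction is then a bijection $X_\beta\to X_{\beta_0}$. Take $X=X_{\beta_0}$. ∎

### 5.2. The algebra

In this section, $2^\omega$ means the Cantor space of $V$. Let $\Omega\in W$ be the set of functions $X\to2^\omega$ with finite range.

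In $V$, choose a set $R$ of invariant names for subsets of $\Omega$ that represents every such name up to forced equality. The map $r\mapsto r^G$ on $R$ has an invariant name.

Enumerate $2^{<\omega}$. Interleaving then gives a bijection $(T,c)\mapsto T\oplus c$ from $\mathcal P(2^{<\omega})\times2^\omega$ onto $2^\omega$. A *branch* of $T$ is an element of $2^\omega$ all of whose initial segments lie in $T$.

For $J\subseteq R$ in $V$ and a family $(T_z)_{z\in X}$, let $\mathrm{All}(J,(T_z))$ be the statement:

> Every $d\in\Omega$ such that $d(z)$ is a branch of $T_z$ for all $z\in X$ belongs to $r^G$ for all $r\in J$.

For $r\in R$, let $\mathrm{imp}(J,r)\in R$ name the set of functions $z\mapsto T_z\oplus c_z$ in $\Omega$ such that
$$\mathrm{All}(J,(T_z))\ \Longrightarrow\ (z\mapsto c_z)\in r^G.$$

Now define, in $V$,
$$\Pi=R\times2^\omega,\qquad\Lambda=\mathcal P(\Pi),\qquad t\star\pi\in\bot\!\!\!\bot\iff\pi\in t.$$
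Processes are pairs. Note that $t\Vdash F$ now means $\|F\|\subseteq t$.

For $t\in\Lambda$, let $J_t$ be the set of first components of members of $t$. Let $T_t$ be the set of finite initial segments of their second components. Put
$$t\cdot(r,c)=(\mathrm{imp}(J_t,r),\,T_t\oplus c),\qquad tu=\{\pi:u\cdot\pi\in t\},\qquad\mathsf k_\pi=\{t\cdot\varpi:\pi\in t,\ \varpi\in\Pi\},$$
$$
\begin{array}{ll}
\mathsf I=\{t\cdot\pi:\pi\in t\}, & \mathsf K=\{t\cdot u\cdot\pi:\pi\in t\},\\
\mathsf W=\{t\cdot u\cdot\pi:u\cdot u\cdot\pi\in t\}, & \mathsf C=\{t\cdot u\cdot v\cdot\pi:v\cdot u\cdot\pi\in t\},\\
\mathsf B=\{t\cdot u\cdot v\cdot\pi:(uv)\cdot\pi\in t\},\qquad & \mathsf{cc}=\{t\cdot\pi:\mathsf k_\pi\cdot\pi\in t\}.
\end{array}
$$
By these definitions, the pole is closed backwards under each reduction rule. We define PL in Section 5.4.

### 5.3. The structure $N$

In $V$, fix a nonprincipal ultrafilter $\mathcal U$ on $\omega$. Let ${}^*V$ be the ultrapower of $V$ by $\mathcal U$, presented as a class of $V$ by Scott's trick.

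An element $c$ of ${}^*(2^\omega)$ has a standard part $\mathrm{st}(c)\in2^\omega$, its restriction to the standard integers. Define $\mathrm{st}$ likewise on ${}^*\mathcal P(2^{<\omega})$. Standard parts commute with $\oplus$.

**Lemma 5.2.** For $t\in{}^*\Lambda$, the branches of $\mathrm{st}(T_t)$ are exactly the standard parts of the second components of members of $t$ in ${}^*V$.

*Proof.* Each such standard part is a branch. Conversely, represent $t$ by a sequence $(t_i)_{i<\omega}$, and let $b$ be a branch. For each $n$, we have $b{\restriction}n\in T_{t_i}$ for $\mathcal U$-almost all $i$. When $t_i\neq\emptyset$, choose $(r_i,c_i)\in t_i$ so that $c_i$ agrees with $b$ up to the greatest possible length $\le i$. For each $n$, we then have $c_i{\restriction}n=b{\restriction}n$ for almost all $i$. ∎

Let $N$ be the class of all families $x=(x_\infty,(x_z)_{z\in X})$ in $W$ such that $x_\infty\in V$ and $z\mapsto x_z$ is a map $X\to{}^*V$ with finite range. Embed $V$ diagonally, and interpret function symbols coordinatewise. Thus $[\psi]$ means that $\psi$ holds at every coordinate.

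Any finite tuple from $N$ is constant on the pieces of a finite partition of $X$. Choosing one witness on each piece, and one at $\infty$, gives
$$[\exists y\,\psi(y,\vec x)]\ \Longrightarrow\ \exists y\in N\ [\psi(y,\vec x)].\tag{2}$$

Suppose $[\pi\in\Pi]$. Let $r_\pi\in R$ be the first component of $\pi_\infty$. Let $d_\pi\in\Omega$ send $z$ to the standard part of the second component of $\pi_z$. We define:

- $\pi$ is *good* if $d_\pi\in r_\pi^G$.
- An element $t$ with $[t\in\Lambda]$ is *true* if every $\pi\in N$ with $[\pi\in t]$ is good.

**Lemma 5.3.** Suppose $[t\in\Lambda]$ and $[\pi\in\Pi]$. Then $t\cdot\pi$ is good if and only if $t$ is not true or $\pi$ is good.

*Proof.* Let $\rho$ range over the elements with $[\rho\in t]$. The coordinate $\rho_\infty$ can be chosen independently of the others. By Lemma 5.2 and finitely many choices, the pairs $(r_\rho,d_\rho)$ are exactly the pairs $(r,d)$ such that $r\in J_{t_\infty}$, $d\in\Omega$, and each $d(z)$ is a branch of $\mathrm{st}(T_{t_z})$. Hence
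$$t\text{ is true}\iff\mathrm{All}\big(J_{t_\infty},(\mathrm{st}(T_{t_z}))_z\big).\tag{3}$$
On the other hand,
$$r_{t\cdot\pi}=\mathrm{imp}(J_{t_\infty},r_\pi),\qquad d_{t\cdot\pi}(z)=\mathrm{st}(T_{t_z})\oplus d_\pi(z).$$
The claim is now the definition of $\mathrm{imp}$. ∎

Declare an atomic formula $F(\vec x)$ to hold in $N$ when $\|F(\vec x)\|$ is true.

The term $\Pi$ is not true, because $R$ contains a name for $\emptyset$. A term that is empty at some coordinate is vacuously true. Consequently $\ne$ is interpreted as actual inequality.

**Lemma 5.4.** For every formula $F$ and all $\vec x\in N$, we have $N\models F(\vec x)$ if and only if $\|F(\vec x)\|$ is true.

*Proof.* We use induction on $F$. The atomic case and the case of $\bot$ have been covered.

By (2), $[\pi\in\|\forall yF\|]$ holds exactly when $[\pi\in\|F(y)\|]$ holds for some $y\in N$. This gives the quantifier case.

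Again by (2), the elements $\rho$ with $[\rho\in\|F\to F'\|]$ are exactly the $t\cdot\pi$ with $[\|F\|\subseteq t\in\Lambda]$ and $[\pi\in\|F'\|]$. Some such $t$ is true if and only if $\|F\|$ is true. Lemma 5.3 now gives the implication case. ∎

### 5.4. Proof-like terms

If $t,u\in N$ are true, then so is $tu$. Indeed, $[\pi\in tu]$ gives $[u\cdot\pi\in t]$. So $u\cdot\pi$ is good, and then $\pi$ is good by Lemma 5.3.

The six combinators are true. By (2), an element of $\mathsf B$ has the form $t\cdot u\cdot v\cdot\pi$ with $[(uv)\cdot\pi\in t]$. If $t,u,v$ are true, then $uv$ is true and $(uv)\cdot\pi$ is good, so $\pi$ is good. By Lemma 5.3, the element is good. The same argument applies to $\mathsf I,\mathsf K,\mathsf W,\mathsf C$.

For $\mathsf{cc}$, suppose that $t$ is true, $[\mathsf k_\pi\cdot\pi\in t]$, and $\pi$ is not good. Then no $u$ with $[\pi\in u]$ is true, so $\mathsf k_\pi$ is true. Since $\mathsf k_\pi\cdot\pi$ is good, $\pi$ is good, a contradiction.

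Define
$$\mathrm{PL}=\{t\in\Lambda:p_0\text{ forces that }t\text{ is true}\}.$$
By (3), this is a definition in $V$. By the preceding paragraphs, PL contains the combinators and is closed under application. The algebra is coherent because $\Pi\notin\mathrm{PL}$.

If $F$ is realized, then $\|F\|$ is contained in a true term, so $N\models F$. Thus $N$ is a realizability model. Conversely, if $F$ holds in $N$ for every generic $G\ni p_0$, then $\|F\|\in\mathrm{PL}$, and this term realizes $F$. Therefore
$$F\text{ is realized}\iff N\models F\text{ for every generic }G\ni p_0.\tag{4}$$

### 5.5. The extensional part is $W$

Since $N$ is a realizability model, it satisfies $\mathrm{ZF}_\varepsilon$ and (B). So $y\,\varepsilon\,x$ implies that $y\in\mathrm{trcl}(x)$ at every coordinate. It follows that $\varepsilon$ is set-like in $W$. It is also well-founded in $W$, because the rank of the coordinate at $\infty$ decreases.

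Define $c(x)=\{c(y):y\,\varepsilon\,x\}$ by recursion in $W$. By (1) and induction, $c$ induces an isomorphism from $N_\in$ onto a transitive subclass of $W$. We show that this class includes every $W^\beta$.

Take $\beta$ large and let $I=\mathrm{HS}_\beta\times2$. For $u$ with $[u\in I]$, say that $u$ *codes* $(z,\dot y)$ if

- the first component of $u_\infty$ is $\dot y$, and
- $z$ is the only point of $X$ at which the second component of $u_z$ is $1$.

Every pair in $X\times\mathrm{HS}_\beta$ has a code. If $u$ codes a pair $(z,\dot y)$ in the domain of $q_\beta$, put $\mathrm{val}(u)=q_\beta(z,\dot y)$. Write $u\prec v$ if both values are defined and $\mathrm{val}(u)\in\mathrm{val}(v)$.

We claim that $\prec$ is definable in $N$. For $\dot y,\dot y'\in\mathrm{HS}_\beta$, let $r_{\dot y,\dot y'}\in R$ name the set of $d\in\Omega$ with the following property: the functions $d(\cdot)(0)$ and $d(\cdot)(1)$ are the characteristic functions of singletons $\{z\}$ and $\{z'\}$, and $q_\beta(z,\dot y)\in q_\beta(z',\dot y')$. Such a name exists because $q_\beta$ has an invariant name. Define $f:I^2\to\Pi$ in $V$ by
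$$f\big((\dot y,i),(\dot y',i')\big)=\big(r_{\dot y,\dot y'},\,(i,i',0,0,\dots)\big).$$
For $u,v\,\varepsilon\,\gimel I$ we then have
$$u\prec v\iff f(u,v)\text{ is good}\iff N\models\mathrm{Tr}(\{f(u,v)\}).$$
This proves the claim.

The relation $\prec$ is well-founded in $W$, hence in $N$. Recursion in $N$ gives a map $h$ into $N_\in$ with $h(v)=\{h(u):u\prec v\}$. Since $W^\beta$ is transitive, induction in $W$ gives $c(h(v))=\mathrm{val}(v)$ whenever the latter is defined. So $W^\beta$ is included in the range of $c$, and $N_\in\cong W$.

Finally, if $a\,\varepsilon\,\gimel2$ and $a_\infty=1$, then $<_a$ is well-founded, so $a\in D$. These elements already form an ultrafilter, which must therefore be $D$. Hence $x^\circ$ corresponds to $x_\infty$, and $a^\circ$ corresponds to $a$ for $a\in V$. Part 2 of the theorem now follows from (4) and the forcing theorem. ∎

## 6. Proof of Theorem 3

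**Part 1.** One direction is Theorem 1. The other follows from Fact C and Theorem 2.

**Part 2.** By Section 4, $\mathsf R$ contains ZF + SVC, and hence its consequences. Conversely, suppose $W\models\mathrm{ZF}+\mathrm{SVC}+\neg\varphi$. By part 1, $W$ is the extensional part of a realizability model. That model satisfies $\mathsf R$, so $\varphi\notin\mathsf R$.

**Part 3.** Let $\sigma_\varphi$ be the sentence "every symmetric system forces $\varphi$". If a model of $\mathsf R$ satisfies $[\sigma_\varphi]$, then its inner model $M$ satisfies $\sigma_\varphi$. By Section 4, its extensional part satisfies $\varphi$. Thus $[\sigma_\varphi]\to\varphi$ belongs to $\mathsf R$.

Find a pure realizer $s_\varphi$ of this sentence and put $t_\varphi=s_\varphi\mathsf I$. When $\sigma_\varphi$ is true, $\mathsf I\Vdash[\sigma_\varphi]$. So (i) implies (iii). Pure terms are proof-like, so (iii) implies (ii). Theorem 2 shows that (ii) implies (i).

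**Part 4.** A coherent algebra has a realizability model. If the algebra realizes $\varphi$, then Theorem 1 shows that $M$ satisfies "some condition of some symmetric system forces $\varphi$". By elementarity, so does $V$. The converse is Theorem 2. ∎

**Corollary 6.1.** Some coherent algebra realizes "$\mathbb R$ is a countable union of countable sets". Hence countable choice fails in some realizability models, and no pure term realizes it in all algebras.

*Proof.* Apply Theorem 2 to the Feferman–Levy model [Je]. ∎

**Corollary 6.2.** No coherent algebra realizes "every uncountable well-ordered cardinal is singular", whatever large cardinals the ground model has.

*Proof.* The $\aleph_1$ of the model $W[g]$ in Section 4.2 is uncountable and regular in $W$. ∎

The statement in Corollary 6.2 is consistent with ZF relative to large cardinals [Gi].

## 7. Proof of Theorem 4

We avoid the equality problem of [My] by changing what is memoized. By Theorem 1, it suffices to maintain one stream that enumerates the seed. Repetitions in this stream are harmless, so no equality test is needed.

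We implement the stream by the register construction of Krivine [K1] and Miquel [Ml1]. The new ingredient is that Theorem 1 supplies a seed uniformly for all algebras.

### 7.1. The algebra $\mathcal A^*$

Let $Q$ be the poset of Section 4.2. It is defined by the same formula in every model of $\mathsf R$. For $c\in Q$, let $\mathrm{cone}(c)$ be the set of its extensions.

Let $\Phi(u)$ be the formula $|u|=Q$. In the ground model, take the least $\gamma$ such that
$$\bigcup_{u\in V_\gamma}\|\neg\Phi(u)\|=\|\forall u\,\neg\Phi(u)\|.$$
Put $\mathbf 1=\gimel V_\gamma$. By (U), some $u\,\varepsilon\,\mathbf 1$ satisfies $\Phi$. By (B), $Q\subseteq|\mathbf 1|$. In the ground model, define
$$P=\mathcal P(\mathbf 1),\qquad p\sqcap q=\{(a,t\cdot\pi):(a,\pi)\in p,\ t\Vdash a\in q\}.$$
If $p\in P$, then $p\sqcap q\in P$ for every $q$. We have $\|a\not\varepsilon p\sqcap q\|=\|a\in q\to a\not\varepsilon p\|$. So $\mathsf R$ proves $|p\sqcap q|=|p|\cap|q|$. Considering $\mathbf 1\sqcap q$, we see that every subset of $Q$ is $|p|$ for some $p\,\varepsilon\,\gimel P$.

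Let $\mathrm{Ok}(p)$ say that $\mathrm{cone}(c)\subseteq|p|$ for some $c\in Q$. Informally, some finite table meets all the commitments recorded by $p$. The register holds a realizer of this formula.

Define $\Lambda^*=\Lambda\times P$ and $\Pi^*=\Pi\times P$, and set
$$(t,p)\star(\pi,q)\in\bot\!\!\!\bot^*\iff t\star m\cdot\pi\in\bot\!\!\!\bot\ \text{ for all }m\Vdash\mathrm{Ok}(p\sqcap q),$$
$$(t,p)\cdot(\pi,q)=(t\cdot\pi,\,p\sqcap q),\qquad(t,p)(u,q)=(\mathsf a\,t\,u,\,p\sqcap q),\qquad\mathsf k_{(\pi,q)}=(\mathsf b\,\mathsf k_\pi,\,q).$$
The combinators are $(\mathsf I^*,\mathbf 1),\dots,(\mathsf{cc}^*,\mathbf 1)$, where
$$
\begin{array}{ll}
\mathsf a=\lambda tum.\,t(\mathsf wm)u, & \mathsf b=\lambda kmt.\,k(t(\mathsf wm)),\\
\mathsf I^*=\lambda mt.\,t(\mathsf wm), & \mathsf K^*=\lambda mtu.\,t(\mathsf wm),\\
\mathsf W^*=\lambda mtu.\,t(\mathsf wm)uu, & \mathsf C^*=\lambda mtuv.\,t(\mathsf wm)vu,\\
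\mathsf B^*=\lambda mtuv.\,t(\mathsf wm)(\mathsf auv),\qquad & \mathsf{cc}^*=\lambda mt.\,\mathsf{cc}(\mathsf d\,m\,t),\\
\mathsf d=\lambda mtk.\,t(\mathsf wm)(\mathsf bk).
\end{array}
$$

Each occurrence of $\mathsf w$ stands for its own pure term, chosen as follows. Let $\tau$ and $\tau'$ be the $\sqcap$-expressions attached to the left and right sides of the relevant reduction rule. Every variable of $\tau'$ occurs in $\tau$. So the universal closure of $\mathrm{Ok}(\tau)\to\mathrm{Ok}(\tau')$ belongs to $\mathsf R$, and we let $\mathsf w$ realize it.

For example, for application we have $\tau=(p\sqcap q)\sqcap r$ and $\tau'=p\sqcap(q\sqcap r)$, and
$$\mathsf atu\star m\cdot\pi\succ t\star\mathsf wm\cdot u\cdot\pi.$$
Each of the other terms likewise performs its rule while replacing $m$ by $\mathsf wm$. So $\bot\!\!\!\bot^*$ is a pole. The components in $P$ are annotations and play no part in execution.

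Declare $(t,p)$ proof-like if $t\in\mathrm{PL}$ and $Q\subseteq|p|$ is realized in $\mathcal A$. This set contains the combinators and is closed under application. If such a pair realized $\bot$, then $tm$ would realize $\bot$ in $\mathcal A$, for a proof-like $m\Vdash\mathrm{Ok}(p\sqcap\mathbf 1)$. So coherence is preserved.

### 7.2. Realizability in $\mathcal A^*$ as forcing

Write $\|F\|^*$ for falsity values in $\mathcal A^*$. Define formulas, interpreted in $\mathcal A$, by
$$F^q:\equiv\mathrm{Tr}(\{\pi:(\pi,q)\in\|F\|^*\}),\qquad p\triangleright F:\equiv\mathrm{Tr}\Big(\bigcup_{q\in P}\|\mathrm{Ok}(p\sqcap q)\to F^q\|\Big).$$
By the definitions,
$$(t,p)\text{ realizes }F\text{ in }\mathcal A^*\iff t\Vdash p\triangleright F.\tag{5}$$

Fix $N\models\mathsf R$ with extensional part $W$. Let $p,q,r$ range over $\gimel P$. By (U) and (H), the following hold in $N$:
$$
\begin{aligned}
p\triangleright F&\leftrightarrow\forall q\,(\mathrm{Ok}(p\sqcap q)\to F^q),\\
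(F\to F')^r&\leftrightarrow\forall p,q\,\big((p\sqcap q=r\wedge p\triangleright F)\to F'^q\big),\\
(\forall xF)^q&\leftrightarrow\forall x\,F^q,\qquad\bot^q\leftrightarrow\bot,\qquad(x\ne y)^q\leftrightarrow x\ne y.
\end{aligned}\tag{6}
$$

Let $g\subseteq Q$ be $W$-generic. Let $\Gamma$ consist of the $p$ such that $\mathrm{cone}(c)\subseteq|p|$ for some $c\in g$. Then $p\sqcap q\in\Gamma$ if and only if $p,q\in\Gamma$. Say that $F$ is *$g$-true* if $F^q$ holds for all $q\in\Gamma$.

**Lemma 7.1.** $F$ is $g$-true if and only if $p\triangleright F$ for some $p\in\Gamma$.

*Proof.* The "if" direction follows from (6), since $\mathrm{Ok}$ holds on $\Gamma$.

For the converse, let $Z\in W$ be the set of $c\in Q$ such that $\mathrm{cone}(c)\subseteq|q|$ for some $q$ with $\neg F^q$. If $F$ is $g$-true, then $g$ misses $Z$. By genericity, some $c\in g$ has no extension in $Z$. Any $p$ with $|p|=\mathrm{cone}(c)$ lies in $\Gamma$ and satisfies $p\triangleright F$. ∎

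By (6) and Lemma 7.1, $g$-truth commutes with $\bot$, $\to$ and $\forall$. It is therefore the satisfaction relation of a structure $N^*$ with the same domain, equality and function symbols as $N$.

The structure $N^*$ satisfies $\mathrm{ZF}_\varepsilon$, together with (B) and (I) for $\mathcal A^*$. Indeed, each such axiom $F$ is realized in $\mathcal A^*$ by a pair $(t,\tau)$, where $t$ is a fixed pure term and $\tau$ is a $\sqcap$-combination of copies of $\mathbf 1$. By (5), the sentence $\tau\triangleright F$ belongs to $\mathsf R$. Since $\tau\in\Gamma$, Lemma 7.1 applies.

**Lemma 7.2.** $N^*_\in\cong W[g]$.

*Proof.* Both $N$ and $\Gamma$ are definable in $N^*$. Unfolding the definition of $F^q$ gives
$$N\models F(\vec x)\iff N^*\models\mathrm{Tr}(\|F(\vec x)\|\times P),\qquad r\notin\Gamma\iff N^*\models\mathrm{Tr}(\Pi\times\{r\}).$$

The relation $N\models y\,\varepsilon\,x$ implies $[y\in\mathrm{trcl}(x)]$. By (B), and by (I) applied to ranks, it is set-like and well-founded in $N^*$. Collapsing it in $N^*$ and using (1), we identify $W$ with a transitive class of $N^*_\in$. Since $\Gamma$ is definable, $g\in N^*_\in$. Hence $W[g]\subseteq N^*_\in$.

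For the reverse inclusion, define $Q$-names in $N$ by recursion:
$$n(x)=\big\{(n(y),c):[y\in\mathrm{trcl}(x)],\ c\in Q,\ \exists q\,\big(\mathrm{cone}(c)\subseteq|q|\wedge\neg(y\not\varepsilon x)^q\big)\big\}.$$
By the definition of $g$-truth and (B) in $N^*$,
$$n(x)^g=\{n(y)^g:N^*\models y\,\varepsilon\,x\}.$$
By $\varepsilon$-induction in $N^*$, the set $n(x)^g$ is the class of $x$ in $N^*_\in$. ∎

By Section 4.2, $W[g]\models\mathrm{AC}$. So AC is $g$-true for every generic $g$. If $\mathrm{Ok}(\mathbf 1\sqcap q)$ holds, we can choose $g$ with $q\in\Gamma$, and so $\mathrm{AC}^q$ holds. Therefore $N\models\mathbf 1\triangleright\mathrm{AC}$.

Since $N$ was an arbitrary countable model of $\mathsf R$, this sentence belongs to $\mathsf R$. Let $\mathsf{ac}$ be a pure term that realizes it in every algebra. By (5), $(\mathsf{ac},\mathbf 1)$ realizes AC in $\mathcal A^*$, for every $\mathcal A$. ∎

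## 8. Scope

The theorems concern all realizability algebras in Krivine's sense. The algebras built for Theorem 2 are uncountable. Some growth in size is unavoidable: by Lemma 3.3, all cardinals of $M$ above $\kappa^\circ$ remain cardinals in $N_\in$ (compare [FG]). We do not determine which symmetric extensions arise from countable algebras, nor whether countable choice can fail for a countable algebra.

As in [K4], the term $\mathsf{ac}$ is obtained by extraction from the proof, and we make no claim about its size or efficiency. Theorem 4 concerns untyped realizability; it does not extend the typed calculus of [My].
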